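\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Om}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\du}{\,\mathrm{d}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{A shape gradient flow that reaches the global optimum\\ for tracking problems with missing Dirichlet data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tracking-type shape optimization problem for the Poisson equation with nonnegative, partly missing data is studied. All compact subsets of a design region are admitted as shapes. It is proved that a weighted $L^2$ shape gradient flow has a unique solution for all times, through changes of topology, and that its cost decreases to the global infimum. The excess over any competing shape is at most $c/t$. The flow may start arbitrarily close to any smooth shape without cavities, and no closeness to a solution is required. It consists of sets at every time and never passes to relaxed designs. This follows from a stability theorem for contact sets of the obstacle problem, which holds for analytic weights in the plane and, with a H\"older modulus, for randomly perturbed weights in higher dimensions. As consequences we obtain an explicit method with global optimality guarantees, optimal shapes without geometric constraints for a regularized problem, and the global solution of unlinearized no-regret problems with a scalar output.
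\end{abstract}

\section{Introduction}

Shape optimization problems are usually solved by moving a boundary against the shape gradient. The cost is not a convex function of the boundary, and the convergence theory therefore aims at stationary shapes. In this work we show that, for the basic tracking problem with a Dirichlet inclusion, a suitable gradient flow finds the \emph{global} optimum.

Our starting point is the work of K.~Kunisch and J.\,S.\,H.~Simon \cite{KS}, who treat missing Dirichlet data by minimizing the regret relative to a reference shape. Their regret functionals vanish at the reference and are bounded below by the increase of the nominal cost. If the reference is a global minimizer of the nominal cost, as stipulated in \cite[Section 5.2]{KS}, it therefore solves the no-regret and all low-regret problems. The essential task is then global minimization. They also ask for methods that cope with missing data and complicated geometry at the same time.

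Let $D\subset\R^d$, $d\ge2$, be a hold-all domain with boundary $\Sigma$ and outer normal $\nu$. Let $U\Subset D$ be the design region and $\omega\subset D$ an observation region away from $U$. The admissible inclusions and missing data are
\[
\Om:=\{S\subset U: S\text{ compact}\},\qquad \Q:=\{g\in L^2(\Sigma): g_a\le g\le g_b\}.
\]
We study the problem
\begin{align}
&\inf_{(S,g)\in\Om\times\Q}J(S,g):=\frac12\int_\omega|u-u_d|^2\du x\label{cost}\\
\text{subject to}\quad&-\Delta u=f\text{ in }D\setminus S,\qquad u=0\text{ on }S,\qquad u=g_r+g\text{ on }\Sigma,\label{state}
\end{align}
for nonnegative data and an arbitrary target $u_d$. The solution of \eqref{state} is denoted by $u(S,g)$. The choice $\Q=\{0\}$ gives the nominal problem. In general the infimum need not be attained.

The adjoint state $p$ solves $-\Delta p=(u-u_d)\chi_\omega$ in $D\setminus S$ and vanishes on $S\cup\Sigma$. If $\Gamma=\partial S$ is smooth and moves with velocity $V$ along the outer normal $n$ of $S$, the first variation of $J$ is
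\[
-\int_\Gamma\partial_nu\,\partial_np\,V\du s-\int_\Sigma\partial_\nu p\,\delta g\du s .
\]
Given a positive weight $m$ and $\varepsilon>0$, we use the metric $\int_\Gamma m\,\partial_nu\,V^2\du s+\varepsilon\|\delta g\|_{L^2(\Sigma)}^2$. As long as the bounds on $g$ are inactive, the gradient flow is
\begin{equation}\label{classical}
mV=\partial_np\quad\text{on }\Gamma,\qquad\varepsilon\,\partial_tg=\partial_\nu p\quad\text{on }\Sigma .
\end{equation}
This is a Hele-Shaw flow whose source is the residual. The source changes sign and depends on the solution.

Our main result, Theorem \ref{thm:flow}, gives a unique global weak solution of \eqref{classical} and the estimate
\[
J(S(t),g(t))\le J(S,g)+\frac{\Phi(S,g)}{t}\qquad\text{for all }t>0\text{ and all }(S,g)\in\Om\times\Q .
\]
The explicit quantity $\Phi(S,g)$ is bounded uniformly over all $S$ in a fixed compact part of $U$, whatever their regularity or topology. The theorem requires a stability property of the weight and the initial shape. This property does not involve $u_d$, and Theorem \ref{thm:stable} shows that it can always be arranged by an arbitrarily small perturbation.

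\subsection{Reformulation via an obstacle problem}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\omega)$, and we extend functions by zero. Let $G_S:H^{-1}(D)\to H_0^1(D\setminus S)$ be the solution operator of $-\Delta$, and $G:=G_\emptyset$.

\begin{definition}
A \emph{profile} is a function $\psi\in C^2(U)$ with $\inf_U(-\Delta\psi)>0$ and $\psi(x)\to-\infty$ as $x\to\partial U$. Its \emph{contact set} is $\{x\in U:v(x)=\psi(x)\}$, where $v$ solves the obstacle problem
\begin{equation}\label{obstacle}
\min\Big\{\int_D|\nabla v|^2\du x:\ v\in H_0^1(D),\ v\ge\psi\text{ in }U\Big\}.
\end{equation}
\end{definition}

We fix a profile $\psi_0$ and put $m:=-\Delta\psi_0$. For $\rho\in L^2(\omega)$ the function $G\rho$ is harmonic near $\overline U$, with $\|G\rho\|_{L^\infty(U)}\le c_0\|\rho\|$. Hence $\psi_\rho:=\psi_0+G\rho$ is a profile with the same $m$. Let $v(\rho)$ be the corresponding solution of \eqref{obstacle}, and set
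\[
w(\rho):=v(\rho)-\psi_\rho\ge0,\qquad S(\rho):=\{x\in U:w(\rho)=0\}.
\]
The values at $\rho=0$ are denoted by $v_0$, $w_0$ and $S_0$. Thus $\psi_0$ encodes both the weight $m$ and the initial shape $S_0$. With $P_\Q$ the projection onto $\Q$, we further put
\[
W(\rho):=G\rho+v_0-v(\rho),\qquad g(\rho):=P_\Q\big(\varepsilon^{-1}\partial_\nu W(\rho)\big),\qquad y(\rho):=u(S(\rho),g(\rho))|_\omega .
\]
We shall see that \eqref{classical} amounts to
\begin{equation}\label{ode}
\rho'=y(\rho)-u_d,\qquad\rho(0)=0,
\end{equation}
and that $-y(\rho)$ is a subgradient of a \emph{convex} function of $\rho$.

The main difficulty is that $y$ may be discontinuous. A contact set can have a thin part, of zero volume and positive capacity, which disappears under an arbitrarily small change of $\rho$. At such points \eqref{ode} has to be replaced by a differential inclusion, whose solution may involve mixtures of shapes. We exclude this for all $\rho$ simultaneously.

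\subsection{Related literature and novelty}

For general integral costs, K.~Deckelnick, P.~Herbert and M.~Hinze \cite{DHH1,DHH2} proved that the shape derivative tends to zero along steepest descent. In the plane they obtained stationary accumulation points, assuming a Lipschitz bound on the iterates. J.~Rabago and M.~Kimura \cite{RK} studied classical solutions of a Hele-Shaw-like system arising in shape identification. Global flows are known for the Bernoulli energy, where an inclusion principle is available \cite{CL}, and for capacitary measures and monotone families of sets \cite{BBS}. Recently V.~Schulz \cite{Sc} related the level set method of \cite{AA} to mirror descent for densities.

Several of our ingredients are known. Minimizing sequences of Dirichlet problems generally converge to relaxed designs \cite{BDM}, and M.~Chipot and G.~Dal Maso \cite{CDM} found that the relaxed states form a convex set when the data are nonnegative. That linear costs are minimized through an obstacle problem is classical in optimal stopping; for shapes see \cite{BV}. Mean field games of optimal stopping use the same duality, with mixed strategies \cite{Be,BDT}. The time-integrated form of Hele-Shaw flow goes back to \cite{EJ,Gu}, and the velocity of regular contact sets was studied in \cite{SS}. Our Lyapunov estimates are those of mirror descent \cite{NY} and of inverse scale space methods \cite{BRH}. In the plane we use M.~Sakai's regularity theorem \cite{Sa}.

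What is new is the identification of the shape gradient flow with a convex gradient flow, and the uniform stability of contact sets that keeps it among classical shapes. We know of no earlier result in which a shape gradient flow for a tracking functional is shown to reach the global infimum for arbitrary targets.

Section \ref{sec:stability} proves the stability theorem and Section \ref{sec:flow} the main result. Section \ref{sec:opt} treats a regularized problem. Section \ref{sec:num} analyses an explicit scheme and gives applications to regret and to identification. Section \ref{sec:end} discusses the scope of the results.

\section{Stability analysis}\label{sec:stability}

\subsection{Analysis of the governing equations}

The following hypotheses are in force throughout.

\begin{assumption}\label{ass}
\begin{itemize}
\item[i.] $D$ is a bounded connected $C^2$ domain. The set $U\Subset D$ is nonempty, open and smooth, and $D\setminus\overline U$ is connected. The set $\omega\subset D$ is nonempty and open, and $\overline\omega\cap\overline U=\emptyset$.
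\item[ii.] $u_d\in L^2(\omega)$, $0\le f\in L^\infty(D)$, and $g_r,g_a,g_b\in L^\infty(\Sigma)$ satisfy $g_a\le0\le g_b$ and $g_r+g_a\ge0$.
\end{itemize}
\end{assumption}

Sobolev functions are taken quasi-continuous. Then $H_0^1(D\setminus S)$ consists of the elements of $H_0^1(D)$ that vanish quasi-everywhere (q.e.) on $S$, and nonnegative elements of $H^{-1}(D)$ are measures that act by integration \cite[Chapter 3]{HP}. Orthogonality in $H^1_0(D)$ refers to the Dirichlet integral. Integrals with no indicated domain are over $D$.

Let $z_g$ solve \eqref{state} for $S=\emptyset$. Fix $\eta\in C_c^\infty(D)$ with $\eta=1$ near $\overline U$, and put $f_g:=-\Delta(\eta z_g)$. By interior estimates, $g\mapsto f_g$ is bounded and Lipschitz from $\Q\subset L^2(\Sigma)$ to $L^\infty(D)$. The state is
\begin{equation}\label{rep}
u(S,g)=(1-\eta)z_g+G_Sf_g .
\end{equation}

\begin{lemma}\label{lem:mu}
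For $u=u(S,g)$ we have $u\ge0$, and $\mu(S,g):=f+\Delta u$ is a nonnegative measure on $S$. Its mass is bounded independently of $(S,g)$, and $u=z_g-G\mu(S,g)$.
\end{lemma}
\begin{proof}
The maximum principle gives $u\ge0$. For $0\le\varphi\in C_c^\infty(D)$, test \eqref{state} with $\min(\varphi,ku)$. This gives $\int_{\{\varphi<ku\}}\nabla u\cdot\nabla\varphi\le\int f\varphi$, and $k\to\infty$ yields $\mu\ge0$. The mass equals $\int(f\eta+u\Delta\eta)$. Finally $z_g-u\in H_0^1(D)$ and $-\Delta(z_g-u)=\mu$.
\end{proof}

We shall also apply this to the torsion function $\tau_S:=G_S1$. We write $\tau:=\tau_\emptyset$, $\mu_S:=1+\Delta\tau_S$ and $T(S):=\int\tau_S$, and we let $c_1$ bound the masses of the $\mu_S$.

For $S\subset S'$, the function $G_{S'}\varphi$ is the orthogonal projection of $G_S\varphi$ onto $H_0^1(D\setminus S')$, and $G_S-G_{S'}$ preserves positivity. Hence
\begin{equation}\label{gamma}
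\int|\nabla(G_S-G_{S'})\varphi|^2=\int\varphi\,(G_S-G_{S'})\varphi\le\|\varphi\|_{L^\infty}^2\big(T(S)-T(S')\big).
\end{equation}

\begin{lemma}\label{lem:obs}
Let $\psi$ be a profile, $v$ the solution of \eqref{obstacle}, and $S$ its contact set.
\begin{itemize}
\item[i.] $S\in\Om$, $v\in C^1(D)$, $\Delta v=\chi_S\Delta\psi$, and $D\setminus S$ is connected.
\item[ii.] For a second profile $\psi'$ we have $\|v-v'\|_{L^\infty(D)}\le\|\psi-\psi'\|_{L^\infty(U)}$.
\item[iii.] If $\psi_k-\psi$ and $\Delta\psi_k-\Delta\psi$ tend to zero uniformly, the contact sets satisfy $|S_k\triangle S|\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $v\ge0$, the set $S$ lies in the compact set $\{\psi\ge0\}$. We may alter $\psi$ where it is negative, so that it extends to a $C^2$ function which is negative outside $U$. The regularity, the equation and (ii) are then standard \cite[Chapters II and IV]{KSt}.

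The set $D\setminus U$ is connected. A component of $D\setminus S$ that does not contain it is relatively compact in $U$. There $v-\psi$ would be positive and subharmonic with zero boundary values, which is impossible.

In (iii), the sets $S_k$ lie in one compact subset of $U$, and $\Delta v_k\to\Delta v$ in distributions by (ii). Hence $\chi_{S_k}\rightharpoonup\chi_S$ in $L^2$. Weak convergence of characteristic functions to a characteristic function is strong.
\end{proof}

Put $\lambda(\rho):=-\Delta v(\rho)=m\chi_{S(\rho)}$. Multiplying $u=z_g-G\mu$ by $\lambda(\rho)$ and using $G\lambda(\rho)=\psi_\rho+w(\rho)$ in $U$, we obtain for all $(S,g)\in\Om\times\Q$
\begin{equation}\label{gap}
\int z_g\lambda(\rho)-\int\psi_\rho\du\mu(S,g)=\int_{S(\rho)}m\,u(S,g)\du x+\int w(\rho)\du\mu(S,g)=:A(\rho;S,g).
\end{equation}
Note that $A(\rho;S,g)\ge0$, with equality for $S=S(\rho)$.

\subsection{Existence of stable profiles}

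\begin{definition}
Let $S^\delta(\rho):=\{x\in U:w(\rho)\le\delta\}\in\Om$ and
\[
\varpi(R,\delta):=\sup_{\|\rho\|\le R}\big[T(S(\rho))-T(S^\delta(\rho))\big].
\]
The profile $\psi_0$ is \emph{stable} if $\varpi(R,\delta)\to0$ as $\delta\to0$, for every $R$.
\end{definition}

For $d\ge3$ we use a random perturbation. Fix an integer $s\ge2$, and let $\mathcal D_k$ be the family of closed dyadic cubes of side $2^{-k}$ that meet $U$. For each cube $I$, let $0\le\varphi_I\le1$ equal one near $I$ and have support in the open concentric cube of twice the side. All $\varphi_I$ are translates and dilates of one smooth function. Let $k_0$ be so large that, for $k\ge k_0$, the supports lie in one compact subset of $D$. With independent variables $X_I$, uniformly distributed on $[-1,1]$, put
\begin{equation}\label{xi}
\xi:=\tau\sum_{k\ge k_0}2^{-(s+1)k}\sum_{I\in\mathcal D_k}X_I\varphi_I .
\end{equation}
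The $C^s$ norm of $\xi$ has a deterministic bound.

\begin{theorem}\label{thm:stable}
\begin{itemize}
\item[i.] If $d=2$, every real-analytic profile is stable.
\item[ii.] Let $d\ge3$, let $\psi$ be any profile, and let $\theta>0$ be sufficiently small. Then $\psi_0:=\psi+\theta\xi$ is almost surely stable. More precisely, with $\beta:=1/(6d+2s+12)$, there is almost surely a constant $c$ such that
\begin{equation}\label{holder}
\varpi(1/\delta,\delta)\le c\,\delta^\beta\qquad\text{for all }\delta>0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (i)]
We first recall \cite[Theorem 5.2]{Sa}. Let $O$ be an open subset of a disc $B\subset\mathbb C$, and let $\Gamma=\partial O\cap B$. Suppose that some function is continuous on $O\cup\Gamma$, holomorphic in $O$, and equal to $\bar z$ on $\Gamma$. Then near each non-isolated point of $\Gamma$ one of the following holds:
\begin{itemize}
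\item $\Gamma$ is a regular analytic arc with $O$ on one side (regular point);
\item $O$ has two components, bounded by distinct tangent regular analytic arcs (double point);
\item $\Gamma$ is a simple arc, regular and analytic except for a cusp, with $O$ on one side (cusp point);
\item $\Gamma$ is a subset of a regular analytic arc, and $O$ is the complement of $\Gamma$ (degenerate point).
\end{itemize}

\emph{Step 1: structure of $S=S(\rho)$.} Near $z_0\in\partial S$ write $\partial_z\psi_\rho(z)=H(z,\bar z)$ with $H$ holomorphic. We have $\partial_2H(z_0,\bar z_0)=-m(z_0)/4\ne0$, so there is a holomorphic $\Theta$ with $\Theta(z,H(z,\zeta))=\zeta$ locally. The function $\partial_zv(\rho)$ is continuous, holomorphic off $S$, and equal to $\partial_z\psi_\rho$ on $S$. Hence Sakai's theorem applies to $O=B\setminus S$, with the function $\Theta(z,\partial_zv(\rho)(z))$.

Near a degenerate point $S$ is a null set, so $\Delta w(\rho)=m$ and $w(\rho)$ is analytic. Its zeros accumulate on the arc, hence fill the arc. Every other point of $\partial S$ has a neighbourhood without degenerate points. The degenerate points therefore form a compact one-dimensional manifold without boundary. If nonempty, it would contain a Jordan curve with points of $D\setminus S$ on both sides, contrary to Lemma \ref{lem:obs}(i).

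By compactness, all but finitely many points of $\partial S$ are thus regular. Points have zero capacity, so a function in $H_0^1(D)$ that vanishes a.e.\ on $S$ belongs to $H_0^1(D\setminus S)$.

\emph{Step 2: compactness.} Let $\rho_k\rightharpoonup\rho$ and $\delta_k\to0$. Let $S_k$ denote either $S(\rho_k)$ or $S^{\delta_k}(\rho_k)$. It suffices to show that $T(S_k)\to T(S(\rho))$ in both cases.

Since $G\rho_k\to G\rho$ uniformly on $U$, Lemma \ref{lem:obs} shows that $w(\rho_k)-w(\rho)\to0$ uniformly and $S(\rho_k)\to S(\rho)$ in measure. Let $u$ be a weak accumulation point of $\tau_{S_k}$ in $H_0^1(D)$. Each compact subset of $D\setminus S(\rho)$ misses $S_k$ for large $k$, so $-\Delta u=1$ in $D\setminus S(\rho)$. Also $u=0$ a.e.\ on $S(\rho)$, because $\tau_{S_k}$ vanishes on $S(\rho_k)$. By Step 1, $u=\tau_{S(\rho)}$.
\end{proof}

\begin{proof}[Proof of (ii)]
We show that a failure of stability produces an approximate corner of a convex function in very many directions. This is so unlikely that a union bound over all $\rho$ is possible.

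For small $\theta$, every realization of $\psi_0$ is a profile. Put
\[
b:=3d+s+6,\qquad r:=2^{-k},\qquad\delta:=r^b,\qquad N:=\lfloor r^{-1/4}\rfloor .
\]
Call $k$ \emph{bad} if there is a $\rho$ with $\|\rho\|\le2^b/\delta$ such that $S=S(\rho)$ and $S^\delta=S^\delta(\rho)$ satisfy $T(S)-T(S^\delta)>r^{1/2}$. In Steps 1--4, $k$ is large, and the constants depend neither on $k$ nor on the $X_I$. In Steps 1--3 we assume that $k$ is bad.

\emph{Step 1: many cubes contribute.} For $I\in\mathcal D_k$ let
\[
S_I:=S\cup(S^\delta\cap I),\qquad\zeta_I:=\tau_S-\tau_{S_I}\ge0,\qquad\gamma_I:=\int\zeta_I=\int|\nabla\zeta_I|^2 .
\]
The function $\zeta_I$ is orthogonal to $H_0^1(D\setminus S_I)$, which contains $\tau_{S^\delta}$. Hence $\int\zeta_I\du\mu_{S^\delta}=\gamma_I$. In the same way, $\int(\tau_S-\tau_{S^\delta})\du\mu_{S^\delta}=T(S)-T(S^\delta)$. Since $\tau_S-\tau_{S^\delta}=\zeta_I$ q.e.\ on $S^\delta\cap I$, it follows that
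\[
r^{1/2}<T(S)-T(S^\delta)\le\sum_{I\in\mathcal D_k}\gamma_I .
\]
On the other hand $(1-\varphi_I)\tau_S\in H_0^1(D\setminus S_I)$. The projection property and the equation of $\tau_S$, tested with $\varphi_I^2\tau_S$, give
\[
\gamma_I\le\int|\nabla(\varphi_I\tau_S)|^2=\int\varphi_I^2\tau_S+\int\tau_S^2|\nabla\varphi_I|^2\le c\,r^{d-2}\le c\,r .
\]
The cubes with $\gamma_I<r^{d+1}$ contribute at most $cr$ to the sum. So at least $c^{-1}r^{-1/2}$ cubes have $\gamma_I\ge r^{d+1}$. Among them we choose $I_1,\dots,I_N$ such that the functions $e_j:=\tau\varphi_{I_j}$ have disjoint supports.

\emph{Step 2: the contributions are linearly independent.} For $S'\in\Om$ put $\pi(S'):=(\int e_j\du\mu_{S'})_{j\le N}\in\R^N$. Then $|\pi(S')|\le c_2:=c_1\max\tau$. Consider the matrix
\[
M_{ij}:=\pi_j(S_{I_i})-\pi_j(S)=\int\nabla\zeta_{I_i}\cdot\nabla e_j .
\]
If $0\le\varphi\in H_0^1(D)$ vanishes on $I$, then $\min(\varphi,l\zeta_I)\in H_0^1(D\setminus S_I)$ is orthogonal to $\zeta_I$. Letting $l\to\infty$, as in Lemma \ref{lem:mu}, gives $\int\nabla\zeta_I\cdot\nabla\varphi\le0$. We apply this for $I=I_i$, first with $\varphi=e_j$, $j\ne i$, and then with $\varphi=\tau-\sum_je_j$. The result is
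\[
M_{ij}\le0\quad(j\ne i),\qquad\sum_jM_{ij}\ge\int\nabla\zeta_{I_i}\cdot\nabla\tau=\gamma_{I_i}\ge r^{d+1}.
\]
By diagonal dominance, $|Mx|_\infty\ge r^{d+1}|x|_\infty$. The least singular value of $M$ is therefore at least $r^{d+1}N^{-1/2}$. The standard simplex in $\R^N$ contains a ball of radius $1/(2N)$. Hence the simplex with vertices $\pi(S),\pi(S_{I_1}),\dots,\pi(S_{I_N})$ contains a ball of radius $r^{d+1}/(2N^{3/2})\ge r^{d+2}$. Let $a$ be its centre, so that $|a|\le c_2$.

For continuous functions $\phi$ on $U$ that are bounded above, define
\[
\Psi(\phi):=\sup_{S'\in\Om}\int\phi\du\mu_{S'} .
\]
This functional is $c_1$-Lipschitz for the uniform norm. By \eqref{gap} for the torsion problem, $\Psi(\psi_\rho)=\int\tau\lambda(\rho)$, and $\int\psi_\rho\du\mu_{S'}\ge\Psi(\psi_\rho)-c_1\delta$ whenever $S\subset S'\subset S^\delta$. Using the $N+1$ sets $S,S_{I_1},\dots,S_{I_N}$ as competitors, we get
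\[
\Psi\Big(\psi_\rho+\sum_jx_je_j\Big)\ge\Psi(\psi_\rho)+a\cdot x+r^{d+2}|x|-c_1\delta\qquad\text{for all }x\in\R^N .
\]

\emph{Step 3: a finite net.} The functions $G\rho$ with $\|\rho\|\le2^b/\delta$ are harmonic and bounded by $c/\delta$ on a fixed neighbourhood of $\overline U$. Cover $\overline U$ by finitely many balls on which their Taylor series converge at a fixed geometric rate. Up to an error $\delta$, such a function is determined on $U$ by $O(k^d)$ Taylor coefficients with $O(k)$ binary digits each. The family therefore has a deterministic $\delta$-net $\mathcal N_k$ for the uniform norm on $U$, with $\log\#\mathcal N_k\le ck^{d+1}$. For some $h\in\mathcal N_k$ we thus have
\begin{equation}\label{corner}
\Psi\Big(\psi_0+h+\sum_jx_je_j\Big)\ge\Psi(\psi_0+h)+a\cdot x+r^{d+2}|x|-3c_1\delta\qquad\text{for all }x\in\R^N .
\end{equation}

\emph{Step 4: probability.} Now fix $h\in\mathcal N_k$ and distinct cubes $I_1,\dots,I_N\in\mathcal D_k$. The event that \eqref{corner} holds for some $|a|\le c_2$ is closed in the product space of the $X_I$, hence measurable. Condition on all variables other than $X_{I_1},\dots,X_{I_N}$. With $\kappa:=\theta r^{s+1}$, the vector $Y:=\kappa(X_{I_j})_j$ is uniformly distributed on $[-\kappa,\kappa]^N$, and $Y_j$ is the coefficient of $e_j$ in the series for $\theta\xi$. Write $\widehat\Psi(Y):=\Psi(\psi_0+h)$.

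Take a $\frac12r^{d+2}$-net of $\{|a|\le c_2\}$ with at most $(5c_2r^{-d-2})^N$ points. For each net point $a'$, choose a minimizer $Y_{a'}$ of $\widehat\Psi(Y)-a'\cdot Y$ on $[-\kappa,\kappa]^N$. If \eqref{corner} holds at $Y$ and $|a-a'|\le\frac12r^{d+2}$, then $x:=Y_{a'}-Y$ satisfies
\[
0\ge\widehat\Psi(Y+x)-\widehat\Psi(Y)-a'\cdot x\ge\tfrac12r^{d+2}|x|-3c_1\delta .
\]
So $Y$ lies within $6c_1\delta r^{-d-2}$ of one of the points $Y_{a'}$. The probability of the event is therefore at most
\[
\Big(\frac{5c_2}{r^{d+2}}\Big)^N\Big(\frac{6c_1\delta}{\kappa r^{d+2}}\Big)^N=(c\,r^{d+1})^N .
\]
There are at most $(cr^{-d})^N$ choices of cubes. Hence ``$k$ is bad'' is contained in an event of probability at most $e^{ck^{d+1}}(cr)^N$. This is summable in $k$, because $N=\lfloor2^{k/4}\rfloor$.

By the Borel--Cantelli lemma, almost surely only finitely many $k$ are bad. If $k$ is not bad and $2^{-b(k+1)}<\delta\le2^{-bk}$, then $\varpi(1/\delta,\delta)\le2^{-k/2}\le2\delta^{1/(2b)}$. Since $\varpi\le T(\emptyset)$, this proves \eqref{holder}. Stability follows because $\varpi$ is nondecreasing in $R$.
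\end{proof}

Next we show that the initial shape can be prescribed to any accuracy.

\begin{proposition}\label{prop:init}
Let $S\in\Om$ be empty or the closure of a smooth open set, with $D\setminus S$ connected. Then there are stable profiles with $|S_0\triangle S|$ arbitrarily small. For $d\ge3$ they can be chosen to satisfy \eqref{holder}.
\end{proposition}
\begin{proof}
Solve $\Delta\phi=\kappa$ in $U\setminus S$, with $\phi=0$ on $\partial S$ and $\phi=1$ on $\partial U$. Every component of $U\setminus S$ reaches $\partial U$. For small $\kappa>0$, the maximum principle and Hopf's lemma give $0<\phi<1$ in $U\setminus S$ and $\nabla\phi\ne0$ on $\partial S$.

Put $w:=-\log(1-\phi^2)$ in $U\setminus S$ and $w:=0$ on $S$. Then $w\in C^{1,1}_{\rm loc}(U)$, and $\Delta w\ge2\kappa\phi+2|\nabla\phi|^2\ge c>0$ in $U\setminus S$. Extend $\Delta w|_{U\setminus S}$ to a smooth positive function $\widetilde m$ on $U$. The function $\psi:=G(\widetilde m\chi_S)-w$ satisfies $-\Delta\psi=\widetilde m$, so it is a smooth profile. The solution of \eqref{obstacle} is $G(\widetilde m\chi_S)$, and the contact set is $S$.

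For $d=2$, approximate $\psi$ by real-analytic functions, uniformly on $U$ together with two derivatives \cite{Wh}. For $d\ge3$, add $\theta\xi$. Theorem \ref{thm:stable} and Lemma \ref{lem:obs}(iii) finish the proof.
\end{proof}

\section{From the gradient flow to the global optimum}\label{sec:flow}

From now on $\psi_0$ is stable. We define
\[
\Phi(S,g):=\int_{S_0}m\,u(S,g)\du x+\int w_0\du\mu(S,g)+\frac\varepsilon2\|g\|_{L^2(\Sigma)}^2 .
\]
By Lemma \ref{lem:mu}, $0\le\Phi(S,g)\le c\,(1+\max_Sw_0)$, and $\Phi(S_0,0)=0$. We also introduce
\begin{align*}
E(\rho)&:=\sup_{(S,g)\in\Om\times\Q}\big[-(\rho,u(S,g))-\Phi(S,g)\big],\\
B(\rho;S,g)&:=E(\rho)+(\rho,u(S,g))+\Phi(S,g)\ge0 .
\end{align*}
The function $E$ is convex and Lipschitz, and $E(0)=0$.

\begin{proposition}\label{prop:dual}
The supremum is attained at $(S(\rho),g(\rho))$, and
\begin{equation}\label{breg}
B(\rho;S,g)\ge A(\rho;S,g)+\frac\varepsilon2\|g-g(\rho)\|_{L^2(\Sigma)}^2 .
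\end{equation}
Moreover $E$ is of class $C^1$ with $\nabla E=-y$. For $\|\rho\|,\|\tilde\rho\|\le R$ we have
\begin{equation}\label{modulus}
\|y(\rho)-y(\tilde\rho)\|\le c\,\varpi\big(R,2c_0\|\rho-\tilde\rho\|\big)^{1/2}+c\,\|\rho-\tilde\rho\|,
\end{equation}
with $c$ independent of $R$.
\end{proposition}
\begin{proof}
Write $u=u(S,g)$, $\mu=\mu(S,g)$ and $W=W(\rho)$. We have $(\rho,u)=\int z_g\rho-\int G\rho\du\mu$ and $-\Delta W=\rho+\lambda(0)-\lambda(\rho)$. Applying \eqref{gap} at $0$ and at $\rho$, and then Green's formula, we get
\begin{align*}
(\rho,u)+\Phi(S,g)&=A(\rho;S,g)-\int z_g\Delta W+\frac\varepsilon2\|g\|^2_{L^2(\Sigma)}\\
&=A(\rho;S,g)+\Big[\frac\varepsilon2\|g\|_{L^2(\Sigma)}^2-\int_\Sigma g\,\partial_\nu W\du s\Big]-\int z_0\Delta W .
\end{align*}
The first term is minimized by $S(\rho)$, whatever $g$ is. The bracket is $\varepsilon$-strongly convex and is minimized over $\Q$ by $g(\rho)$. This proves the first two claims and shows that $-y(\rho)\in\partial E(\rho)$.

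Let $\delta:=2c_0\|\rho-\tilde\rho\|$. By Lemma \ref{lem:obs}(ii), $|w(\rho)-w(\tilde\rho)|\le\delta$. So $S(\rho)\cup S(\tilde\rho)$ lies in both $S^\delta(\rho)$ and $S^\delta(\tilde\rho)$. Comparing each of the two contact sets with their union by \eqref{gamma} gives
\begin{equation}\label{gammacont}
\|\nabla(G_{S(\rho)}-G_{S(\tilde\rho)})\varphi\|_{L^2(D)}\le2\|\varphi\|_{L^\infty}\,\varpi(R,\delta)^{1/2}.
\end{equation}
The function $v(\rho)-v(\tilde\rho)$ is harmonic in $D\setminus\overline U$, zero on $\Sigma$, and bounded by $\delta$. By boundary estimates, $\partial_\nu W(\rho)$ and hence $g(\rho)$ are Lipschitz in $\rho$ with values in $L^2(\Sigma)$. Now \eqref{modulus} follows from \eqref{rep} and \eqref{gammacont}. Finally, a convex function with a continuous selection of subgradients is of class $C^1$.
\end{proof}

We formulate \eqref{classical} by integration in time.

\begin{definition}
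Let $(S(t),g(t))_{t\ge0}$ be a curve in $\Om\times\Q$, with states $u(t)$ and adjoint states $p(t)$. Assume that $u(t)|_\omega$ is continuous in $L^2(\omega)$, that $p(t)$ is continuous in $H^1_0(D)$, and that for bounded $t$ the sets $S(t)$ stay in a compact subset of $U$. Put $W(t):=\int_0^tp(t')\du t'$ and $w(t):=w_0-W(t)$. The curve is a \emph{weak solution} of \eqref{classical} if for all $t\ge0$
\begin{equation}\label{weak}
\Delta w(t)=m\chi_{U\setminus S(t)}\text{ in }U,\quad w(t)\ge0,\quad S(t)=\{w(t)=0\},\quad g(t)=P_\Q\big(\varepsilon^{-1}\partial_\nu W(t)\big).
\end{equation}
\end{definition}

The first equation says that $\partial_t(m\chi_{S(t)})=\Delta p$ in $U$. On a smoothly moving boundary this is exactly $mV=\partial_np$. The sign condition governs the creation of components: a point enters $S(t)$ when the accumulated adjoint state reaches $w_0$ there.

\begin{theorem}\label{thm:flow}
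Let Assumption \ref{ass} hold and let $\psi_0$ be stable. For every $u_d\in L^2(\omega)$ there is exactly one weak solution. It starts at $(S_0,0)$, and $S(t)$ is continuous in measure. The cost $J(S(t),g(t))$ is nonincreasing, and
\begin{equation}\label{rate}
J(S(t),g(t))\le J(S,g)+\frac{\Phi(S,g)}t\qquad\text{for all }t>0,\ (S,g)\in\Om\times\Q .
\end{equation}
In particular, $J(S(t),g(t))\to\inf_{\Om\times\Q}J$ as $t\to\infty$.
\end{theorem}
\begin{proof}
\emph{Existence.} By Proposition \ref{prop:dual}, equation \eqref{ode} is the gradient flow of the convex $C^1$ function $E+(u_d,\cdot)$. It has a unique global Lipschitz solution, and $\|\rho'(t)\|$ is nonincreasing \cite[Th\'eor\`eme 3.1]{Br}. The solution is $C^1$ because $y$ is continuous. Put $S(t):=S(\rho(t))$ and $g(t):=g(\rho(t))$.

Then $S(t)\subset\{\psi_0\ge-c_0\|\rho(t)\|\}$, and $S(t)$ is continuous in measure by Lemma \ref{lem:obs}(iii). The adjoint state $p(t)=G_{S(t)}\rho'(t)$ is continuous by \eqref{gammacont} and the density of $L^\infty$ in $L^2$.

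Let $0\le\varphi\in L^\infty(D)$. Identity \eqref{gap}, for the source $\varphi$ and zero boundary data, gives
\[
\int\varphi\,v(\rho)=\max_{S\in\Om}\int\psi_\rho\du(\varphi+\Delta G_S\varphi),
\]
with the maximum attained at $S(\rho)$. The left side is thus convex in $\rho$, with subgradient $(G-G_{S(\rho)})\varphi|_\omega$. This subgradient is continuous by \eqref{gammacont}, so it is the gradient. Consequently
\[
\frac{\mathrm d}{\mathrm dt}\int\varphi\,W(\rho(t))=(\rho',G\varphi)-\big(\rho',(G-G_{S(t)})\varphi\big)=\int\varphi\,p(t).
\]
Hence $W(t)=W(\rho(t))$ and $w(t)=w(\rho(t))$, and \eqref{weak} follows from Lemma \ref{lem:obs}(i).

\emph{Uniqueness.} Given a weak solution, put $\rho(t):=\int_0^t(u-u_d)|_\omega\du t'$ and $v:=v_0+G\rho(t)-W(t)\in H_0^1(D)$. By the adjoint equation, $v$ is harmonic outside a compact subset of $U$. By \eqref{weak}, in $U$ we have $-\Delta v=m\chi_{S(t)}$ and $v-\psi_{\rho(t)}=w(t)\ge0$, with equality exactly on $S(t)$. These are the complementarity conditions for \eqref{obstacle}. So $v=v(\rho(t))$, $S(t)=S(\rho(t))$ and $g(t)=g(\rho(t))$. Thus $\rho$ solves \eqref{ode}.

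\emph{Convergence.} The cost $J(t):=J(S(t),g(t))=\frac12\|\rho'(t)\|^2$ is nonincreasing. Fix $(S,g)$, and write $\bar y:=u(S,g)|_\omega$ and $y:=y(\rho(t))$. Then
\[
\frac{\mathrm d}{\mathrm dt}B(\rho(t);S,g)=(y-u_d,\bar y-y)=J(S,g)-J(t)-\tfrac12\|y-\bar y\|^2 .
\]
We integrate and use $B\ge0$, $B(0;S,g)=\Phi(S,g)$ and the monotonicity of $J(t)$. This gives \eqref{rate}.
\end{proof}

\section{Optimality condition for the regularized problem}\label{sec:opt}

Adding any positive multiple of $\Phi$ to the cost restores the existence of an optimal set. No bound on perimeter, curvature or the number of components is needed, and the optimality condition is sufficient for global optimality.

\begin{theorem}
For $\alpha>0$ the equation $\alpha\rho=y(\rho)-u_d$ has exactly one solution $\rho_\alpha$. The pair $(S_\alpha,g_\alpha):=(S(\rho_\alpha),g(\rho_\alpha))$ minimizes $J+\alpha\Phi$ over $\Om\times\Q$. Every minimizer has the same boundary datum and the same state. The solution of $\rho'=y(\rho)-u_d-\alpha\rho$, $\rho(0)=0$, satisfies $\|\rho(t)-\rho_\alpha\|\le e^{-\alpha t}\|\rho_\alpha\|$, and $|S(\rho(t))\triangle S_\alpha|\to0$.
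\end{theorem}
\begin{proof}
The equation characterizes the minimizer of the $\alpha$-strongly convex function $E+(u_d,\cdot)+\frac\alpha2\|\cdot\|^2$, and the evolution is its gradient flow. Together with Lemma \ref{lem:obs}(iii), this gives the first and last assertions.

Let $u=u(S,g)$ and $u_\alpha=u(S_\alpha,g_\alpha)$. Expanding the square and using $B(\rho_\alpha;S_\alpha,g_\alpha)=0$, we find
\[
(J+\alpha\Phi)(S,g)-(J+\alpha\Phi)(S_\alpha,g_\alpha)=\tfrac12\|u-u_\alpha\|^2+\alpha B(\rho_\alpha;S,g)\ge0 .
\]
If equality holds, \eqref{breg} shows that $g=g_\alpha$, that $u=0$ a.e.\ on $S_\alpha$, and that $\mu(S,g)$ is supported in $S_\alpha$. Then $u-u_\alpha$ is harmonic in the connected set $D\setminus S_\alpha$ and vanishes on $\omega$. Hence $u=u_\alpha$.
\end{proof}

\section{Numerical resolution}\label{sec:num}

\subsection{The explicit scheme}

The Euler scheme for \eqref{ode} applies to any convex cost $F:L^2(\omega)\to\R$ that is Lipschitz on bounded sets. The states form a bounded set, so the subgradients of $F$ at states are bounded by some $\Lambda>0$. Given a step size $h>0$ and $\rho_0=0$, we iterate
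\begin{equation}\label{scheme}
S_k:=S(\rho_k),\quad g_k:=g(\rho_k),\quad y_k:=u(S_k,g_k)|_\omega,\quad\sigma_k\in\partial F(y_k),\quad\rho_{k+1}:=\rho_k+h\sigma_k .
\end{equation}
Each step consists of one obstacle problem and two Poisson problems, and it produces a set.

\begin{theorem}\label{thm:scheme}
For all $n\ge1$ and $(S,g)\in\Om\times\Q$,
\[
\min_{k<n}F(y_k)-F(u(S,g)|_\omega)\le\frac{\Phi(S,g)}{nh}+c\Lambda\Big[\varpi(nh\Lambda,2c_0h\Lambda)^{1/2}+h\Lambda\Big].
\]
Hence $\min_{k<n}F(y_k)$ tends to the global infimum if first $h\to0$ with $nh$ fixed, and then $nh\to\infty$. If \eqref{holder} holds and $h=(2c_0\Lambda^2n)^{-1/2}$, the right side is at most $c\,(1+\Phi(S,g))\,n^{-\beta/4}$.
\end{theorem}
\begin{proof}
Let $\bar y:=u(S,g)|_\omega$ and $B_k:=B(\rho_k;S,g)$. Convexity gives $E(\rho_{k+1})-E(\rho_k)\le-h(\sigma_k,y_{k+1})$. Therefore
\[
B_{k+1}-B_k\le h(\sigma_k,\bar y-y_{k+1})\le h\big(F(\bar y)-F(y_k)\big)+h\Lambda\|y_{k+1}-y_k\| .
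\]
Sum over $k<n$, and use $B_n\ge0$, $B_0=\Phi(S,g)$ and \eqref{modulus} with $R=nh\Lambda$. For the stated step size, $\delta:=2c_0h\Lambda=(2c_0/n)^{1/2}$ satisfies $nh\Lambda=1/\delta$, so \eqref{holder} applies.
\end{proof}

For $d\ge3$, the number of steps needed to come within a given tolerance of any competitor is thus polynomial in the inverse tolerance.

\subsection{No-regret solutions}

For a scalar output, the regret problem can be solved globally, for any reference shape and without linearization. Let $0\le\ell\in L^\infty(D)$, let $j:\R\to\R$ be convex, and put $J_\ell(S,g):=j(\int\ell\,u(S,g))$. For $S^\circ\in\Om$ and $\varepsilon_1\ge0$ consider
\[
\mathcal R(S):=\sup_{g\in\Q}\Big[J_\ell(S,g)-J_\ell(S^\circ,g)-\frac{\varepsilon_1}2\|g\|_{L^2(\Sigma)}^2\Big].
\]
This is the no-regret functional if $\varepsilon_1=0$, and the low-regret functional otherwise.

\begin{corollary}
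Suppose that $f=0$ and $\eta=1$ on a compact neighbourhood $K\subset D$ of $\overline U$. Then $\mathcal R(S)=F(G_S\ell|_{D\setminus K})$, where $F$ is convex and Lipschitz on bounded sets. Hence Theorem \ref{thm:scheme}, with $(f,g_r,\Q,\omega)$ replaced by $(\ell,0,\{0\},D\setminus K)$, applies to the global minimization of $\mathcal R$ over $\Om$.
\end{corollary}
\begin{proof}
The functions $f_g$ vanish on $K$. By \eqref{rep} and the symmetry of $G_S$,
\[
\int\ell\,u(S,g)=\int\ell\,(1-\eta)z_g+\int_{D\setminus K}f_g\,G_S\ell\du x .
\]
This is affine in $G_S\ell|_{D\setminus K}$, with coefficients bounded uniformly in $g$. Composition with $j$ and the supremum over $g$ preserve convexity and uniform Lipschitz bounds on bounded sets.
\end{proof}

\subsection{Testing for an unknown inclusion}

Finally we turn to the inverse problem. Let $S^*\subset D\setminus\overline\omega$ be compact and $g^*\in\Q$. Assume that the solution $u^*$ of \eqref{state} for this pair is continuous in $D$, vanishes everywhere on $S^*$, and is not identically zero on $\omega$. Let $\|u_d-u^*\|\le\vartheta$, and let $u(t)$ be the state along the flow.

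\begin{corollary}
\begin{itemize}
\item[i.] If $S^*\subset U$, then $\|u(t)-u_d\|^2\le\vartheta^2+2\Phi(S^*,g^*)/t$.
\item[ii.] If $S^*\not\subset\overline U$, then $\|u(t)-u_d\|\ge c-\vartheta$, with $c>0$ independent of $t$ and $u_d$.
\item[iii.] If $(S^*,g^*)=(S(\rho^*),g(\rho^*))$ for some $\rho^*$, then at the time $t=1/\vartheta$ we have $\|g(t)-g^*\|_{L^2(\Sigma)}=O(\vartheta^{1/2})$ and $|S(t)\triangle S^*|\to0$ as $\vartheta\to0$.
\end{itemize}
\end{corollary}
\begin{proof}
Part (i) follows from \eqref{rate}.

For (ii), suppose that states $u_k$ of pairs in $\Om\times\Q$ converge to $u^*$ in $L^2(\omega)$. They are uniformly bounded. A subsequence therefore converges locally uniformly in $D\setminus\overline U$ to some $\bar u\ge0$ with $-\Delta\bar u=f$. By unique continuation, $\bar u=u^*$ on a component $O$ of $D\setminus(\overline U\cup S^*)$ that meets $\omega$. Since $D\setminus\overline U$ is connected and meets $S^*$, the set $O$ has a boundary point in $S^*\setminus\overline U$, where $\bar u$ vanishes. The strong maximum principle gives $\bar u\equiv0$, a contradiction.

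In (iii), $\rho(t)$ is the gradient flow of the convex function $H:=B(\cdot;S^*,g^*)+(u_d-u^*,\cdot)$. So $\frac{\mathrm d}{\mathrm dt}\frac12\|\rho-\rho^*\|^2\le H(\rho^*)-H(\rho)$, and $H(\rho(t))$ is nonincreasing. As $B(\rho^*;S^*,g^*)=0$, integration yields
\[
tB(\rho(t);S^*,g^*)+\tfrac12\|\rho(t)-\rho^*\|^2\le\tfrac12\|\rho^*\|^2+t\vartheta\|\rho(t)-\rho^*\| .
\]
For $t=1/\vartheta$ it follows that $\rho(t)$ stays bounded and that $B=O(\vartheta)$. By \eqref{breg} this gives the claim on $g$.

Let $\bar\rho$ be a weak accumulation point of $\rho(1/\vartheta)$ as $\vartheta\to0$. By Lemma \ref{lem:obs} and \eqref{breg}, $A(\bar\rho;S^*,g^*)=0$. Thus, for each of the sets $S(\bar\rho)$ and $S^*$, the function $u^*$ vanishes a.e.\ on the set and is superharmonic, hence positive, on its connected complement. So $|S(\bar\rho)\triangle S^*|=0$, and Lemma \ref{lem:obs}(iii) concludes the proof.
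\end{proof}

Parts (i) and (ii) decide from one measurement, without knowledge of $g^*$, whether a test region contains the inclusion. The range test \cite{PSK} detects whether the field continues to the exterior of the test region; here positivity makes the test detect the inclusion itself. For a different use of positivity in this inverse problem see \cite{BD}.

\section{Conclusion and outlook}\label{sec:end}

For the tracking problem with a Dirichlet inclusion, a shape gradient flow was shown to be a convex gradient flow in the accumulated residual. The stability of contact sets keeps this flow among classical shapes. This gave well-posedness through changes of topology and convergence to the global infimum, together with global guarantees for an explicit scheme.

The results concern one experiment with nonnegative data and the metric behind \eqref{classical}. They say nothing about descent in other metrics, such as the traction method. For arbitrary targets it is the cost that converges; convergence of the shapes was proved after regularization or under a source condition. The exponent $\beta$ has not been optimized, and no numerical experiments are reported.

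It remains open whether every analytic profile is stable for $d\ge3$. The argument also does not cover several simultaneous experiments, or the worst-case regret of the full tracking cost relative to an arbitrary reference shape, since the convex structure used here is not available in those cases.

\end{document}
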